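\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{The maximum edge density of hypergraphs with no long tight cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\alpha\in[3/5,1)$, we show that the maximum edge density of an
$n$-vertex $3$-uniform hypergraph with no tight cycle of length at least
$\alpha n$ is $1-\min\{3\alpha^2(1-\alpha),\,2\alpha(1-2\alpha/3)^2\}+o(1)$.
This solves the hypergraph Erd\H{o}s--Gallai problem asymptotically in this
range; the case $\alpha=3/4$ follows from work of Lang, Schacht and Volec.
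For every uniformity $k\ge3$, we also solve the problem when
$\alpha\ge1-ck^{-3/2}$, where $c>0$ is an absolute constant. There a
construction of Allen, B\"ottcher, Cooley and Mycroft is optimal.
\end{abstract}

MSC2020 05C65, 05C35, 05C38

\section{Introduction}

We identify a $k$-uniform hypergraph, or \emph{$k$-graph}, with its set of
edges. The density of an $n$-vertex $k$-graph $H$ is $\rho(H)=|H|/\binom nk$.
The \emph{tight path} $P_\ell$ and the \emph{tight cycle} $C_\ell$ have $\ell$
vertices, ordered linearly and cyclically respectively, and their edges are the
sets of $k$ consecutive vertices. Let $C_{\ge\ell}$ be the family of tight
cycles with at least $\ell$ vertices. We write $\ex_k(n,\cdot)$ for the largest
number of edges in an $n$-vertex $k$-graph avoiding the given $k$-graph or
family.

Erd\H{o}s and Gallai~\cite{EG} found how many edges force a long path or a long
cycle in a graph. The corresponding problem for tight paths was first studied by
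Gy\H{o}ri, Katona and Lemons~\cite{GKL}. Allen, B\"ottcher, Cooley and
Mycroft~\cite{ABCM} proved that
\[
 \ex_k(n,C_{\ge\alpha n})\le(\alpha+o(1))\binom nk .
\]
This is correct to first order as $\alpha\to0$, but for large $\alpha$ it is far
from their constructions. Lang, Schacht and Volec~\cite{LSV} showed that a
$3$-graph of density above $5/8$ has a tightly connected matching covering three
quarters of its vertices, which settles the case $k=3$, $\alpha=3/4$. They used
this to determine the minimum $(k-3)$-degree threshold for tight Hamilton
cycles; see~\cite{LWZZ} for later work in that direction. They also posed the
general problem, and expected the extremal constructions for long cycles to have
at most two tight components. To our knowledge, $3/4$ was the only
$\alpha\in(0,1)$ for which the answer for $3$-graphs was known.

For $2\le j\le k$ and a subset $B$ of an $n$-element set, let $H_j(B)$ consist
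of all $k$-sets that do not meet $B$ in exactly $j-1$ vertices. Consecutive
edges of a tight path differ in one vertex. So, along a tight path in $H_j(B)$,
either every edge has at least $j$ vertices in $B$, or every edge has at least
$k-j+2$ vertices outside $B$. The number of vertices of the path is therefore at
most
\begin{equation}\label{eq:construction}
 \max\left\{\frac{k|B|}{j},\ \frac{k(n-|B|)}{k-j+2}\right\}+k .
\end{equation}
For $k=3$, $j=2$ and $|B|=\lfloor xn\rfloor$, the density is
$1-3x(1-x)^2+o(1)$, and \eqref{eq:construction} is at most $\alpha n+O(1)$
exactly when $1-\alpha\le x\le2\alpha/3$. This interval is nonempty if and only
if $\alpha\ge3/5$.

We prove that whenever the interval is nonempty, one of its endpoints is
optimal: $x=2\alpha/3$ for $\alpha\le6/7$, and $x=1-\alpha$ for $\alpha\ge6/7$.
In particular, two tight components suffice throughout this range. Here and
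below, $k$ and $\alpha$ are fixed and $n\to\infty$.

\begin{theorem}\label{thm:main}
Let $\alpha\in[3/5,1)$ and $\ell=(\alpha+o(1))n$. Then
\[
 \ex_3(n,C_{\ge\ell})=(\varphi(\alpha)+o(1))\binom n3,
 \quad\text{where }\
 \varphi(\alpha)=\begin{cases}
  1-2\alpha\left(1-\frac{2\alpha}3\right)^2&\text{if }\alpha\le\frac67,\\[2pt]
  1-3\alpha^2(1-\alpha)&\text{if }\alpha\ge\frac67.
 \end{cases}
\]
The same formula holds for $\ex_3(n,P_\ell)$, and for $\ex_3(n,C_\ell)$ when $3$
divides $\ell$.
\end{theorem}

The $k$-graph $H_2(B)$ with $|B|\approx(1-\alpha)n$ appears in
\cite[Section~3]{ABCM}. It is optimal in every uniformity when $\alpha$ is close
to $1$.

\begin{theorem}\label{thm:allk}
There is an absolute constant $c>0$ such that the following holds. If $k\ge3$,
$\alpha\in[1-ck^{-3/2},1)$ and $\ell=(\alpha+o(1))n$, then
\[
 \ex_k(n,C_{\ge\ell})=\bigl(1-k\alpha^{k-1}(1-\alpha)+o(1)\bigr)\binom nk .
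\]
The same formula holds for $\ex_k(n,P_\ell)$, and for $\ex_k(n,C_\ell)$ when $k$
divides $\ell$.
\end{theorem}

The exponent $3/2$ is best possible. Following Han and Zhao~\cite{HZ}, take
$j=\lceil k/2\rceil$ and $|B|\approx jn/(k+1)$. Then $H_j(B)$ has density
$1-O(k^{-1/2})$, and its tight paths have at most $kn/(k+1)+O(k)$ vertices. This
beats the formula of Theorem~\ref{thm:allk} at $\alpha=1-Ak^{-3/2}$, if the
constant $A$ and then $k$ are large enough. We do not determine the answer for
$k=3$ and $\alpha<3/5$, or for $k\ge4$ outside the range of
Theorem~\ref{thm:allk}.

The lower bounds in both theorems follow from \eqref{eq:construction}, after
making $o(n)$ vertices on each side isolated, so we only discuss upper bounds.
Our proof of Theorem~\ref{thm:main} follows the outline of~\cite{LSV}: find a
large tight component, shift it against the other components, and average over
triples of matching edges, as {\L}uczak and Mieczkowska~\cite{LM} did for the
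Erd\H{o}s Matching Conjecture. The difference is that we work with an optimal
fractional cover. The local analysis then becomes a single inequality for three
probability vectors, which does not depend on $\alpha$, and the rest is an
optimization that can be done by hand. The connection between fractional covers
and sums of independent random variables goes back to~\cite{AFHRRS}.

\subsection{Tools}

Two $k$-sets are \emph{adjacent} if they share $k-1$ vertices. The \emph{tight
components} of $H$ are the connected components of this relation on its edges.
The \emph{shadow} $\partial H$ is the family of $(k-1)$-sets contained in an
edge. Distinct tight components have disjoint shadows.

A \emph{fractional matching} gives non-negative weights to the edges, with total
at most $1$ at each vertex; $\nu^*(H)$ is its largest possible total weight.
Given non-negative vertex weights $w$, a set is \emph{heavy} if its total weight
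is at least $1$. We call $w$ a \emph{fractional cover} if all edges are heavy.

The next statement combines the Regular Slice Lemma with the Cycle Embedding
Lemma. In it, $Q$ is the $d$-reduced $k$-graph of a regular slice, for a small
$d$.

\begin{theorem}[Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM},
Section~4]\label{thm:slice}
Let $k\ge3$, $\delta>0$ and $t_0$ be given, and let $n$ be sufficiently large.
For every $n$-vertex $k$-graph $H$ there is a $k$-graph $Q$ on $t\ge t_0$
vertices, with $\rho(Q)\ge\rho(H)-\delta$, which has the following property. If
$C$ is a tight component of $Q$, then $H$ contains $C_\ell$ for every multiple
$\ell$ of $k$ with $k<\ell\le(1-\delta)k\nu^*(C)n/t$.
\end{theorem}

Call an $n$-vertex $k$-graph \emph{$\alpha$-bounded} if each of its tight
components $C$ satisfies $\nu^*(C)\le\alpha n/k$.

\begin{corollary}\label{cor:reduce}
Let $0<\alpha_0<1$ and let $f$ be continuous on $[\alpha_0,1)$. Suppose that,
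for each $\alpha$ in this interval, $\alpha$-bounded $k$-graphs have density at
most $f(\alpha)+o(1)$. Then for each such $\alpha$ and $\ell=(\alpha+o(1))n$,
both $\ex_k(n,C_{\ge\ell})$ and $\ex_k(n,P_\ell)$ are at most
$(f(\alpha)+o(1))\binom nk$. So is $\ex_k(n,C_\ell)$ if $k$ divides $\ell$.
\end{corollary}

\begin{proof}
Let $\rho(H)\ge f(\alpha)+3\eta$ for a fixed $\eta>0$. Choose
$\alpha'\in(\alpha,1)$ with $f(\alpha')<f(\alpha)+\eta$, and $0<\delta<\eta$
with $(1-\delta)\alpha'>\alpha$. For large $t_0$, the $k$-graph $Q$ from
Theorem~\ref{thm:slice} is too dense to be $\alpha'$-bounded. Hence $H$ contains
a tight cycle of length $k\lceil\ell/k\rceil$ when $n$ is large.
\end{proof}

Let $\Delta_k$ be the set of non-negative vectors in $\mathbb R^k$ with
coordinate sum $1$.

\begin{lemma}\label{lem:core}
Let $s$ be a positive integer, and let $C$ be a $k$-graph on at least $ks$
vertices with $\nu^*(C)\le s$. Then $C$ has a fractional cover $w$ of total
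weight at most $s$ that vanishes outside a set $K$ of $ks$ vertices. Moreover,
there is a random vector $\xi\in\Delta_k$ such that a uniformly chosen
coordinate of $\xi$ and the weight of a uniformly chosen vertex of $K$ have laws
at total variation distance at most $1/(ks)$.
\end{lemma}

\begin{proof}
Take a maximum fractional matching $f$ and a minimum fractional cover $w_0$. By
duality both have total weight $\tau=\nu^*(C)$. By complementary slackness,
every edge with $f(e)>0$ has $w_0$-weight exactly $1$, and
$\sum_{e\ni v}f(e)=1$ whenever $w_0(v)>0$. In particular, at most $k\tau$
vertices have positive weight. Obtain $w$ by giving weight $1/k$ to
$\lfloor k(s-\tau)\rfloor$ further vertices, and let $K$ be a set of $ks$
vertices containing the support of $w$.

Let $\xi$ list the $w_0$-weights of the vertices of $e$ with probability
$f(e)/s$, and let $\xi=(1/k,\dots,1/k)$ with the remaining probability
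$1-\tau/s$. A uniformly chosen coordinate of $\xi$ equals a given $t>0$ with
probability
\[
 \frac{|\{v:w_0(v)=t\}|+k(s-\tau)\mathbf 1_{t=1/k}}{ks}.
\]
So the two laws differ only at $1/k$ and at $0$, and by less than $1/(ks)$.
\end{proof}

A graph on $[n]$ is \emph{shifted} if, whenever $xz$ is an edge and $x\ne y<z$,
the pair $xy$ is an edge as well. These are the threshold graphs. The Kelmans
transformation~\cite{Kelmans} turns any graph into a shifted one without
decreasing the number of cliques or of independent sets of any
order~\cite{Csikvari,HLNPS}; this is used to maximize their sum
in~\cite{BGLMMV}. We need a weighted version.

\begin{lemma}\label{lem:kelmans}
Let $G$ be a graph on $[n]$ and let $w(1)\ge\dots\ge w(n)\ge0$. There is a
shifted graph on $[n]$ with at least as many heavy triangles, and at least as
many independent triples, as $G$.
\end{lemma}

\begin{proof}
For $u<v$, replace each edge $vx$ with $x\notin N(u)\cup\{u\}$ by $ux$. For a
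triple containing both or neither of $u,v$, this does not affect being a
triangle or being independent. Now let $x,y\notin\{u,v\}$. If $uxy$ and $vxy$
were both heavy triangles, they still are. If just one was, then $uxy$ is now a
heavy triangle, because $w(u)\ge w(v)$. The same argument in the complement,
without weights and with $u,v$ exchanged, applies to independent triples. Each
operation that changes the graph decreases $\sum_{xy\in G}(x+y)$, so we
eventually reach a shifted graph.
\end{proof}

Large tight components will come from two isoperimetric results. For a theorem
closely related to the first, see~\cite{FKKT}.

\begin{theorem}[Huang, Linial, Naves, Peled and Sudakov~\cite{HLNPS},
Theorem~1.1]\label{thm:hlnps}
Let $x,y,Y\in[0,1]$ satisfy $x^3=Y$ and $y^3+3y^2(1-y)=1-Y$. If the independent
triples of an $n$-vertex graph have density at least $Y$, then its triangles
have density at most
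\[
 1-Y-\min\{3x^2(1-x),\,3y^2(1-y)\}+o(1).
\]
\end{theorem}

\begin{theorem}[Christofides, Ellis and Keevash~\cite{CEK}]\label{thm:cek}
There is an absolute constant $c_0\in(0,1]$ such that the following holds for
$n>k$. If an $n$-vertex $k$-graph $A$ has density $\gamma$, then the $k$-sets
that are not in $A$ but are adjacent to an edge of $A$ have density at least
$c_0\gamma(1-\gamma)/\sqrt k$.
\end{theorem}

We also use two classical bounds. By the Kruskal--Katona theorem, a graph with
$e$ edges has at most $(2e)^{3/2}/6$ triangles. By the Erd\H{o}s--Gallai
matching theorem~\cite{EG}, an $m$-vertex graph with no $s+1$ disjoint edges has
at most $\max\{\binom{2s+1}2,\binom s2+s(m-s)\}$ edges.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Corollary~\ref{cor:reduce}, it is enough to show that $\alpha$-bounded
$3$-graphs have density at most $\varphi(\alpha)+o(1)$. Write $R=3/\alpha=3+a$,
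so that $0<a\le2$, and put
\[
 L(x)=3x^2(R-x),\qquad m(a)=\max\{0,\,15a-6a^2-6\}.
\]
Note that $15a-6a^2-6=3(2a-1)(2-a)$ and that $a=1/2$ corresponds to
$\alpha=6/7$. Then
\begin{equation}\label{eq:M}
 M:=R^3\varphi(\alpha)=R^3-\min\{L(3),L(1+a)\}=27+9a^2+a^3+m(a).
\end{equation}
Let $\theta=M-20-12a$. For $a\ge1/2$ we have $\theta=(1+a)^3$, and for
$a\le1/2$ we have $(1+a)^3\le\theta=7-12a+9a^2+a^3\le7$. In both cases
$\theta\le20+12a$, and so
\begin{equation}\label{eq:theta}
 (1+a)^3\le\theta\le M/2\le20+12a .
\end{equation}

Let $s=\lceil\alpha n/3\rceil$. The \emph{mass} of a family $\mathcal A$ of
$j$-sets, depending on $n$, is the limit of $j!\,|\mathcal A|/s^j$. We will
consider finitely many masses and pass to a subsequence along which they all
exist. Thus the vertex set has mass $R$, and the triangles of a graph of mass
$e$ have mass at most $e^{3/2}$. If the desired bound fails, then there is a
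sequence of $\alpha$-bounded $3$-graphs $H$ of mass greater than $M$. We derive
a contradiction from this.

\begin{claim}\label{cl:large}
Some tight component of $H$ has mass greater than $20+12a$.
\end{claim}

\begin{proof}
We first show that
\begin{equation}\label{eq:split}
 \text{$H$ cannot be split into two unions of tight components, each of mass at
 least $\theta$.}
\end{equation}
Otherwise, let the masses be $X\ge X'\ge\theta$, and put $Y=\min\{X',M/2\}$.
Then $\theta\le Y\le M/2$ and $X+Y>M$. In the shadow of the first union, the
edges of that union are triangles and the edges of the second union are
independent triples. After rescaling, Theorem~\ref{thm:hlnps} and continuity
give $X+Y\le R^3-\min\{L(x),L(y)\}$, where $x,y\in[0,R]$ satisfy $x^3=Y$ and
$y^3+L(y)=R^3-Y$. By Lemma~\ref{lem:window}, this bound is at most $M$. This
contradiction proves \eqref{eq:split}.

List the tight components in any order. Let $H_1$ be the union of the longest
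initial segment that has fewer than $\theta s^3/6$ edges in total, let $H_2$ be
the next component, and let $H_3$ be the union of the rest. Their masses satisfy
$X_1\le\theta\le X_1+X_2$, so $X_3<\theta$ by \eqref{eq:split}. If
$X_2\ge\theta$, then \eqref{eq:split} gives $X_1+X_3<\theta$, and hence
$X_2>M-\theta=20+12a$, as required.

It remains to rule out $X_1,X_2,X_3\le\theta$. For $a\le1/2$ this is immediate,
as $3\theta\le21<M$. So let $d=1+a\in(3/2,3]$; then $R=d+2$, $\theta=d^3$ and
$M=d^3+12d+8$. Color all pairs with three colors so that the pairs in
$\partial H_i$ get color $i$, and let $e_i$ be the mass of color $i$. From
$X_i\le d^3$ and $X_i\le e_i^{3/2}$ we get $X_i\le de_i$. Any two of the $X_i$
sum to more than $12d+8$, so for every $i$,
\[
 e_i\le(d+2)^2-12-\frac8d\le\Bigl(d+\frac14\Bigr)^2 .
\]
The second inequality holds because $\frac72d-8-\frac8d<0$ for $d\le3$.

Consider a vertex of degree $d_is$ in color $i$. It lies in at most
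\[
 \Bigl(\sum_{i=1}^3\min\bigl\{d_i,\,d+\tfrac14\bigr\}^2+o(1)\Bigr)\frac{s^2}2
\]
edges of $H$, because its link in $H_i$ consists of pairs of color $i$ inside
its neighborhood in that color. The three minima are at most $d+\frac14$ and
have sum at most $d+2$. By convexity, their squares sum to at most
$(d+\frac14)^2+(\frac74)^2$. Summing over all vertices, the mass of $H$ is at
most
\[
 (d+2)\Bigl(d^2+\frac d2+\frac{25}8\Bigr)
 =d^3+\frac52d^2+\frac{33}8d+\frac{25}4<d^3+12d+8=M,
\]
where we used $d^2\le3d$. This is a contradiction.
\end{proof}

Let $C$ be the component given by Claim~\ref{cl:large}. Apply
Lemma~\ref{lem:core} to $C$, viewed as a $3$-graph on all $n$ vertices, to get
$w$, $K$ and $\xi$. Label the vertices so that $w$ is non-increasing and
$K=[3s]$. The set $Z=[n]\setminus K$ has mass $a$, and its vertices have weight
zero.

The edges of $C$ are heavy triangles of $\partial C$, and the other edges of $H$
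are independent triples of $\partial C$. Let $G$ be the shifted graph obtained
from $\partial C$ by Lemma~\ref{lem:kelmans}. Call its edges \emph{red} and its
non-edges \emph{blue}. If $T$ is the mass of the heavy red triangles and $T'$ is
the mass of the blue triangles, then
\begin{equation}\label{eq:T}
 T>20+12a\qquad\text{and}\qquad T+T'>M.
\end{equation}

Let $N$ be the mass of the triples in $K$ that are not heavy red triangles, and
let $\beta$ be the mass of the blue pairs in $K$. For $z\in Z$, let $S_z$ be its
red neighborhood in $K$, and let $\mathcal P_z$ be the set of heavy pairs in
$S_z$.

\begin{claim}\label{cl:constraints}
For any choice of $z\in Z$, the masses $\sigma$ of $S_z$ and $p$ of
$\mathcal P_z$ satisfy
\begin{gather}
 p\le\sigma^2,\qquad p\le\max\{4,2\sigma-1\},\qquad \beta\le(3-\sigma)^2,
 \label{eq:con1}\\
 N\ge(3+2\sigma)\beta,\qquad N\ge27-(9-\beta)^{3/2},\qquad
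 N\ge\tfrac74\min\{p,4\}.\label{eq:con2}
\end{gather}
\end{claim}

\begin{proof}
The first inequality is trivial. As the total weight is at most $s$, there are
no $s+1$ disjoint heavy pairs, and the Erd\H{o}s--Gallai matching theorem gives
the second. Since $G$ is shifted and $z$ comes after $K$, every pair in $K$ that
meets $S_z$ is red. So all blue pairs of $K$ lie in $K\setminus S_z$, which
gives the third.

The triples formed by a blue pair of $K$ and a vertex of $S_z$ have mass
$3\sigma\beta$. The triples inside $K\setminus S_z$ that contain a blue pair
have mass at least $(3-\sigma)\beta$, as each contains at most three such pairs.
This proves the first inequality in \eqref{eq:con2}. The second is the
Kruskal--Katona bound for the red graph on $K$.

Finally, let $W_1,W_2,W_3$ be independent, each distributed as a uniformly
chosen coordinate of $\xi$. By Lemma~\ref{lem:core},
\[
 N\ge27\,\Prob(W_1+W_2+W_3<1)-o(1)\qquad\text{and}\qquad
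 p\le9\,\Prob(W_1+W_2\ge1)+o(1).
\]
The last inequality in \eqref{eq:con2} now follows from Lemma~\ref{lem:three}.
\end{proof}

\begin{claim}\label{cl:cases}
At least one of the following holds:
\begin{equation}\label{eq:cases}
 \textup{(i) }\beta=0;\qquad
 \textup{(ii) }\beta\le\tfrac14\text{ and }N\ge7;\qquad
 \textup{(iii) }N<7\text{ and }a\le\tfrac23 .
\end{equation}
\end{claim}

\begin{proof}
If $Z$ contains a red pair, then all pairs in $K$ are red, as $G$ is shifted. So
either (i) holds, or $Z$ contains no red pair for all large $n$. In the latter
case every red triangle has at most one vertex in $Z$. Choose $z\in Z$ with
$|\mathcal P_z|$ largest, and let $\sigma^*,p^*$ be the masses of
$S_z,\mathcal P_z$. Since $w$ vanishes on $Z$, we have $T\le27-N+3ap^*$.

If $p^*>4$, then Claim~\ref{cl:constraints} gives $\sigma^*>5/2$,
$\beta\le1/4$ and $N\ge7$, which is (ii). If $p^*\le4$, then \eqref{eq:T} gives
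$7-N>3a(4-p^*)\ge0$. Also $p^*\le4N/7$ by \eqref{eq:con2}, so
$7-N>\frac{12a}7(7-N)$. Hence $a<7/12$, and (iii) holds.
\end{proof}

We now count the heavy red triangles and the blue triangles by their number of
vertices in $Z$.
\begin{itemize}
\item Those inside $K$ have mass at most $27-N+\beta^{3/2}$, and those inside
$Z$ have mass at most $a^3$.
\item If $z$ is the only vertex in $Z$, then the other two form a pair of
$\mathcal P_z$ or a blue pair of $K$.
\item Suppose that $z,z'$ are the only vertices in $Z$. If $zz'$ is blue, the
third vertex lies in $K\setminus S_z$. If $zz'$ is red, the third vertex has
weight at least $1$. So there are at most $\max\{3s-|S_z|,s\}$ choices for it.
\end{itemize}
Choose $z\in Z$ maximizing $|\mathcal P_z|+\frac12|Z|\max\{3s-|S_z|,s\}$, and
let $\sigma,p$ be the masses of $S_z,\mathcal P_z$. Then
\[
 T+T'\le27-N+\beta^{3/2}+3a(p+\beta)+3a^2\bigl(3-\min\{\sigma,2\}\bigr)+a^3 .
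\]
By Claims~\ref{cl:constraints} and~\ref{cl:cases}, we may apply
Lemma~\ref{lem:opt}. It bounds the right-hand side by $27+9a^2+a^3+m(a)=M$. This
contradicts \eqref{eq:T} and proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:allk}}

Let $c=c_0/400$, with $c_0$ from Theorem~\ref{thm:cek}, and put
$\varepsilon=k\alpha^{k-1}(1-\alpha)\le c/\sqrt k$. By
Corollary~\ref{cor:reduce}, it is enough to show that the non-edges of an
$\alpha$-bounded $k$-graph $H$ have density at least $\varepsilon-o(1)$. We may
assume that their density is at most $\varepsilon$.

Let $A$ be a union of tight components. Every $k$-set outside $A$ that is
adjacent to an edge of $A$ is a non-edge of $H$. So Theorem~\ref{thm:cek} gives
$\rho(A)(1-\rho(A))\le1/400$, and $\rho(A)\notin[1/10,9/10]$. Adding the
components one at a time, the density must jump over this interval. Thus some
component $C$ has density greater than $8/10$, and hence greater than $9/10$.

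Apply Lemma~\ref{lem:core} to $C$ with $s=\lceil\alpha n/k\rceil$, and let
$\gamma$ be the proportion of $k$-subsets of $K$ that are not in $C$. The
$k$-subsets of $K$ have density $\alpha^k+o(1)$, and
$\alpha^k\ge1-k(1-\alpha)>9/10$. Therefore $\gamma\le1/2$ for large $n$. By
Theorem~\ref{thm:cek} applied to $C[K]$, the non-edges of $H$ inside $K$ have
density, among all $k$-sets, at least
\[
 \frac9{10}\cdot\frac{c_0\gamma(1-\gamma)}{\sqrt k}\ge\frac{c_0\gamma}{3\sqrt k}.
\]

Next consider the sets $Y\cup\{z\}$, where $Y$ is a $(k-1)$-subset of $K$ and
$z\notin K$. They have density $\varepsilon+o(1)$. If such a set is in $C$, then
$Y$ is heavy. If it is in another component, then $Y\notin\partial C$. The
proportion of sets $Y$ outside $\partial C$ is at most $\gamma$, since no
extension of such a set to a $k$-subset of $K$ is in $C$. The proportion of
heavy $Y$ is at most $128\gamma+o(1)$ by Lemmas~\ref{lem:core}
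and~\ref{lem:tail}, since a $k$-set that is not heavy is not in $C$. Altogether,
the non-edges of $H$ have density at least
\[
 \frac{c_0\gamma}{3\sqrt k}+(1-129\gamma)\varepsilon-o(1)\ge\varepsilon-o(1),
\]
because $129c\le c_0/3$. This proves Theorem~\ref{thm:allk}.

\section{Auxiliary inequalities}

Here we prove the four inequalities used above. Two elementary verifications are
postponed to Section~\ref{sec:routine}. The first lemma uses the notation
$a,R,L,M,\theta$ of Section~\ref{sec:main}.

\begin{lemma}\label{lem:window}
Let $\theta\le Y\le M/2$, and let $x,y\in[0,R]$ satisfy $x^3=Y$ and
$y^3+L(y)=R^3-Y$. Then $L(x)$ and $L(y)$ are both at least $R^3-M$.
\end{lemma}

\begin{proof}
There is $\zeta\in[0,R]$ with $L(\zeta)=R^3-M$ and $\zeta^3\ge20+12a$. For
$a\le1/2$, take $\zeta=3$. For $a>1/2$, take $\zeta=1+r$, where
$r=\sqrt{3+2a}$. Then $R-\zeta=(r-1)^2/2$, and so
\[
 L(\zeta)=\tfrac32(r^2-1)^2=6(1+a)^2=L(1+a),\qquad
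 \zeta^3-(20+12a)=(r-1)^3>0 .
\]
The function $L$ first increases and then decreases on $[0,R]$, and
$L(1+a)\ge R^3-M$ by \eqref{eq:M}. So it suffices to show that
$x,y\in[1+a,\zeta]$. For $x$, this follows from \eqref{eq:theta}. For $y$, note
that $t^3+L(t)$ is strictly increasing on $[0,R]$, and that
\[
 (1+a)^3+L(1+a)=R^3-(20+12a)\le R^3-Y\le R^3-\theta\le\zeta^3+L(\zeta).
 \qedhere
\]
\end{proof}

For $u,v,t\in\Delta_3$, define
\[
 q(u,v)=|\{(i,j):u_i+v_j\ge1\}|,\qquad
 b(u,v,t)=|\{(i,j,l):u_i+v_j+t_l<1\}|.
\]
These numbers do not depend on the order of the coordinates, which we always
take to be non-increasing. Let $\mathbf e=(1,0,0)$ and
$\mathbf h=(\frac12,\frac12,0)$.

\begin{lemma}\label{lem:three}
Let $\xi$ be a random vector in $\Delta_3$, and let $W_1,W_2,W_3$ be
independent, each distributed as a uniformly chosen coordinate of $\xi$. Then
\[
 27\,\Prob(W_1+W_2+W_3<1)\ge\tfrac74\min\{9\,\Prob(W_1+W_2\ge1),\,4\}.
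\]
\end{lemma}

\begin{proof}
Let $u,v,t$ be independent copies of $\xi$, and write $b=b(u,v,t)$ and
$q=q(u,v)$. We have to show that $\E b\ge\frac74\min\{\E q,4\}$. Put
$\gamma=\Prob(\xi=\mathbf e)$. If $\gamma\ge1/2$, then
Lemma~\ref{lem:count}(a) gives $\E b\ge8(1-(1-\gamma)^3)\ge7$. If
$\gamma\le1/2$, then parts (b) and (c) of that lemma give
\[
 \E\bigl(b-\tfrac74q\bigr)\ge
 \gamma^2\Bigl(\bigl(8-\tfrac{35}4\bigr)\gamma
 +\bigl(12-\tfrac{35}4\bigr)(1-\gamma)\Bigr)\ge0. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:opt}
Let $a\in[0,2]$, $\sigma\in[0,3]$ and $p,\beta,N\ge0$ satisfy \eqref{eq:con1},
\eqref{eq:con2} and one of the conditions in \eqref{eq:cases}. Then
\[
 \Phi:=3a(p+\beta)-3a^2\min\{\sigma,2\}+\beta^{3/2}-N\le m(a).
\]
\end{lemma}

\begin{proof}
First let $p\ge4$. Then $N\ge7$ and $\sigma\ge2$. With $x=3-\sigma\in[0,1]$, we
have $\beta\le x^2\le1$ and $p+\beta\le\max\{4,5-2x\}+x^2\le5$. Hence
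$\Phi\le15a-6a^2+1-7\le m(a)$.

Now let $p<4$, and put $\bar\sigma=\min\{\sigma,2\}$. Then $N\ge7p/4$ and
$\bar\sigma\ge\sqrt p\ge p/2$, so
\[
 \Phi\le\bigl(3a-\tfrac32a^2\bigr)p+3a\beta+\beta^{3/2}-N,
 \qquad\text{where }0\le3a-\tfrac32a^2\le\tfrac32 .
\]
In case (i), this is at most $\frac32p-\frac74p\le0$. In case (ii), it is at
most
\[
 12a-6a^2+\tfrac34a+\tfrac18-7\le15a-6a^2-6\le m(a).
\]
In case (iii), consider the function $27-(9-\beta)^{3/2}$. It is increasing and
concave, vanishes at $\beta=0$, and exceeds $12$ at $\beta=3$. As it is at most
$N<7$, we get $\beta<3$, and then $4\beta\le N$. So Lemma~\ref{lem:small}
applies with $\bar\sigma$ in place of $\sigma$, and gives $\Phi\le m(a)$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $W_1,\dots,W_k$ be independent, identically distributed random variables
with values in $[0,1]$ and mean $1/k$. Then
\[
 \Prob(W_1+\dots+W_{k-1}\ge1)\le128\,\Prob(W_1+\dots+W_k<1).
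\]
\end{lemma}

\begin{proof}
Put $Y_i=kW_i-1$ and $S_j=Y_1+\dots+Y_j$, so that $Y_i\ge-1$ and $\E Y_i=0$. We
must show that $\Prob(S_{k-1}\ge1)\le128\,\Prob(S_k<0)$. We may assume that
$Y_1$ is not almost surely zero.

Let $\psi(y)=e^{-y}-1+y$, which is positive for $y\ne0$. The derivative of
$8\psi(y)-\psi(2y)$ is $2(1-e^{-y})(3-e^{-y})$, which has the sign of $y$ when
$y\ge-1$. Hence $\psi(2y)\le8\psi(y)$ for $y\ge-1$. Set
$v(\lambda)=k\,\E\psi(\lambda Y_1)$. Then $v$ is continuous, $v(0)=0$, and
$0<v(2\lambda)\le8v(\lambda)$ for $0<\lambda\le1$. Moreover,
\[
 \E e^{-\lambda S_j}=\bigl(1+v(\lambda)/k\bigr)^j .
\]

Suppose that $0<\lambda\le1$ and $v=v(\lambda)\le1/8$. The variable
$U=e^{-\lambda S_k}-1$ satisfies $\E U\ge v$ and
$\E U^2\le\E e^{-2\lambda S_k}-1\le e^{8v}-1\le16v$. By the Cauchy--Schwarz
inequality,
\[
 \Prob(S_k<0)=\Prob(U>0)\ge\frac{(\E U)^2}{\E U^2}\ge\frac v{16}.
\]
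If $v(1)\ge1/8$, choose $\lambda$ with $v(\lambda)=1/8$ to get
$\Prob(S_k<0)\ge1/128$, which suffices. Otherwise take $\lambda=1$. Since
$\psi\ge1/e$ on $[1,\infty)$, Markov's inequality gives
\[
 \Prob(S_{k-1}\ge1)\le e\,\E\psi(S_{k-1})\le e(e^{v}-1)\le8v
 \le128\,\Prob(S_k<0). \qedhere
\]
\end{proof}

\section{Routine computations}\label{sec:routine}

\begin{lemma}\label{lem:count}
Let $u,v,t\in\Delta_3$, and write $q=q(u,v)$ and $b=b(u,v,t)$.
\begin{itemize}
\item[\textup{(a)}] If one of $u,v,t$ equals $\mathbf e$, then $b\ge8$.
\item[\textup{(b)}] If $u=v=\mathbf e$, then $q=5$. In this case $b=8$ if
$t=\mathbf e$, and $b\ge12$ otherwise.
\item[\textup{(c)}] If $u$ and $v$ are not both $\mathbf e$, then
$b\ge\frac74q$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $q(\mathbf h,\mathbf h)=4$ and $q(\mathbf e,\mathbf e)=5$. In every
other case $q\le3$. To see this, suppose that $q\ge4$. The set of pairs $(i,j)$
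counted by $q$ is closed under decreasing an index. So it contains $(2,2)$ or,
after possibly exchanging $u$ and $v$, both $(1,3)$ and $(2,1)$. In the first
case $u_2=v_2=1/2$, so $u=v=\mathbf h$. In the second case
$(u_1+u_2)+(v_1+v_3)\ge2$. This forces $v_2=0$, so $v=\mathbf e$, and then
$u_1+v_3\ge1$ gives $u=\mathbf e$.

Parts (a) and (b) follow, because $b$ is symmetric in its three arguments and
$b(u,v,\mathbf e)=2(9-q(u,v))$.

For (c), we have $q\le4$. We may assume that $q\ge1$ and, by (a), that
$t\ne\mathbf e$. If $q=4$, then $u=v=\mathbf h$. Four of the sums $u_i+v_j$
equal $1/2$ and stay below $1$ when $t_3$ is added. One equals $0$ and stays
below $1$ when any $t_l$ is added. So $b\ge7$.

It remains to show that $b\ge6$ when $1\le q\le3$. If $t=\mathbf h$, the triples
with $l=3$ already contribute $9-q\ge6$. Otherwise $0<t_2<1/2$. Since
$u_1+v_1\ge1$, each of the couples
\[
 (u_2+v_2,\ u_3+v_3)\qquad\text{and}\qquad(u_2+v_3,\ u_3+v_2)
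\]
has sum at most $1$. Let $x\le x'$ be the members of one couple. Then
$x\le1/2$, so $x+t_2<1$ and $x+t_3<1$. Also $(x+t_1)+(x'+t_3)\le2-t_2<2$, so one
of these two terms is below $1$. Thus each couple contributes at least $3$ to
$b$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $0\le\sigma\le2$ and $0\le N<7$, and suppose that
\[
 0\le p\le\min\Bigl\{\sigma^2,\frac{4N}7\Bigr\},\qquad
 0\le\beta\le\min\Bigl\{\frac N4,\frac N{3+2\sigma}\Bigr\}.
\]
Then $g(a):=3a(p+\beta)-3a^2\sigma+\beta^{3/2}-N$ satisfies $g(a)\le m(a)$ for
all $a\in[0,2/3]$.
\end{lemma}

\begin{proof}
Put $Q=p+\beta$. We have
\[
 Q\le\sigma^2+\frac7{3+2\sigma}\le\frac{7+4\sigma}3,
\]
because the middle expression is convex and equals the last one at $\sigma=0$
and at $\sigma=2$. For $1/2<a\le2/3$, it follows that
\[
 g'(a)-m'(a)=3Q-15+6a(2-\sigma)\le3Q-7-4\sigma\le0 .
\]
So it suffices to prove that $g(a)\le0$ for $a\le1/2$. Note that
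$\beta^{3/2}\le(N/4)^{3/2}\le N/3$, since $\sqrt{7/4}<4/3$.

If $Q\le\sigma$, then $3aQ-3a^2\sigma\le3a(1-a)Q\le3Q/4$, and so
\[
 g(a)\le\Bigl(\frac37+\frac3{16}+\frac13-1\Bigr)N\le0 .
\]
If $Q>\sigma$, then $g$ increases on $[0,1/2]$, and we only need to bound
\[
 g(1/2)=\tfrac32p-\tfrac34\sigma+\tfrac32\beta+\beta^{3/2}-N .
\]
For $\sigma\le1/2$ we have $\frac32p\le\frac32\sigma^2\le\frac34\sigma$, and
hence $g(1/2)\le(\frac38+\frac13-1)N\le0$.

Finally, let $\sigma\ge1/2$, and write $N=7y^2$ with $0\le y<1$. Then
$g(1/2)\le h(\sigma)$, where
\[
 h(x)=\frac32\min\{x^2,4y^2\}-\frac34x+\frac32\cdot\frac N{3+2x}
 +\Bigl(\frac N{3+2x}\Bigr)^{3/2}-N .
\]
The function $h$ is convex on $[0,2y]$ and decreasing on $[2y,\infty)$. Thus
$h(\sigma)\le\max\{h(1/2),h(2y)\}$. As before,
$h(1/2)\le(\frac38+\frac13-1)N\le0$. Since $7y^2/(3+4y)\le1$, we also have
\[
 h(2y)\le6y^2-\frac32y+\frac52\cdot\frac{7y^2}{3+4y}-7y^2
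 =-\frac{y(1-y)(9-8y)}{2(3+4y)}\le0. \qedhere
\]
\end{proof}

\end{document}
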